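# An elementary proof of the classification of finite simple Lie pseudoalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bakalov–D'Andrea–Kac classification of finite simple Lie pseudoalgebras over $U(\mathfrak d)$. It uses neither Cartan's classification nor any structure theory of linearly compact Lie algebras. It also shows that the published statement needs one correction: the Hamiltonian pseudoalgebras are not simple, and must be replaced by their derived subalgebras.

## 1. Introduction

Let $\mathbf k$ be algebraically closed of characteristic $0$. Let $\mathfrak d$ be a finite-dimensional Lie algebra with basis $\{\partial_i\}$, and let $H=U(\mathfrak d)$, with coproduct $\Delta$.

A *Lie pseudoalgebra* is a left $H$-module $L$ with an $H\otimes H$-linear map
$$L\otimes L\to(H\otimes H)\otimes_HL,\qquad a\otimes b\mapsto[a*b],$$
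satisfying skew-symmetry and the Jacobi identity [BDK, §3]. It is *finite* if it is finitely generated over $H$. It is *simple* if it is nonabelian and has no nonzero proper ideals.

For a vector space $E$, we identify $(H\otimes H)\otimes_H(H\otimes E)$ with $H\otimes H\otimes E$. There are two basic examples. The first is $\operatorname{Cur}\mathfrak g=H\otimes\mathfrak g$ for a Lie algebra $\mathfrak g$, with $[(f\otimes x)*(g\otimes y)]=f\otimes g\otimes[x,y]$. The second is $W(\mathfrak d)=H\otimes\mathfrak d$, where for $a=\sum a^i\otimes\partial_i$ and $b=\sum b^j\otimes\partial_j$,
$$[a*b]=\sum_{i,j}\bigl(a^i\otimes b^j\otimes[\partial_i,\partial_j]-a^i\otimes b^j\partial_i\otimes\partial_j+a^i\partial_j\otimes b^j\otimes\partial_i\bigr).\tag{1}$$

### The theorem

Write $a\wedge b=a\otimes b-b\otimes a$. A *character* of a Lie algebra is a linear form vanishing on commutators. Our signs are
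$$d\theta(a,b)=-\theta([a,b]),\qquad d\omega(a,b,c)=-\sum_{\rm cyc}\omega([a,b],c).$$
The *inverse* of a nondegenerate $2$-form on a space $C$ is the tensor $r\in\Lambda^2C$ with the inverse matrix.

Let $\mathfrak c\ne0$ be a Lie subalgebra of $\mathfrak d$. We call the following submodules of $W(\mathfrak d)$ *standard*.

- **Type W:** $H\otimes\mathfrak c$.
- **Type S:** the kernel of $D_\chi\colon H\otimes\mathfrak c\to H$, $h\otimes c\mapsto h(c+\chi(c))$. Here $\dim\mathfrak c\ge3$ and $\chi$ is a character of $\mathfrak c$.
- **Type H:** $He$ with $e=-r+1\otimes s$. Here $\chi$ is a character of $\mathfrak c$, and $\omega$ is a nondegenerate $2$-form on $\mathfrak c$ with $d\omega+\chi\wedge\omega=0$. The tensor $r$ is the inverse of $\omega$, and $s\in\mathfrak c$ satisfies $\iota_s\omega=\chi$.
- **Type K:** $He$ with $e=-r+1\otimes s$. Here $\dim\mathfrak c=2n+1\ge3$, and $\theta\in\mathfrak c^*$ satisfies $\theta\wedge(d\theta)^n\ne0$. The tensor $r$ is the inverse of $d\theta|_{\ker\theta}$, and $s\in\mathfrak c$ satisfies $\theta(s)=-1$, $\iota_sd\theta=0$.

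These are the current pseudoalgebras $H\otimes_{U(\mathfrak c)}L'$ over the primitive pseudoalgebras $L'=W(\mathfrak c)$, $S(\mathfrak c,\chi)$, $H(\mathfrak c,\chi,\omega)$, $K(\mathfrak c,\theta)$ of [BDK, §8]. The omitted small cases add nothing. Type S is zero in dimension $1$ and is of type H in dimension $2$. Type K in dimension $1$ is of type W.

**Theorem.** *A finite Lie $H$-pseudoalgebra is simple if and only if it is isomorphic either to $\operatorname{Cur}\mathfrak g$, with $\mathfrak g$ a finite-dimensional simple Lie algebra, or to the derived subalgebra $[A,A]$ of a standard $A\subset W(\mathfrak d)$.*

*In types W, S and K, we have $[A,A]=A$. In type H, with $\dim\mathfrak c=2n$,*
$$[A,A]=\sum_{c\in\mathfrak c}H\,(c-\psi(c))\,e\ \subsetneq\ A,\qquad \psi=(n+1)\chi-\operatorname{tr}\operatorname{ad}_{\mathfrak c}.$$

### The correction

This is the main theorem of [BDK, §13.3], together with its converse, except that [BDK] lists $A$ itself in type H. That version is false, as the following example shows.

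Let $\mathfrak d$ be abelian with basis $a,b$, and take $\chi=0$. The Hamiltonian bracket is
$$[e*e]=(a\otimes b-b\otimes a)\otimes_He=(a\otimes1)\otimes_Hbe-(b\otimes1)\otimes_Hae.$$
So $I=Hae+Hbe$ is a proper ideal of $He$. By Lemma 1 below, every nonzero submodule of $He$ has derived subalgebra $I$, so $I$ is simple. But $I$ is not a free $H$-module, whereas every member of the published list is free when $\dim\mathfrak d=2$.

The slip is in [BDK, §13.1], where the equality $[A,A]=A$ is left to the reader. The map $A\to A/[A,A]$ is the analogue of the Calabi homomorphism on compactly supported Hamiltonian vector fields. I have found no record of this correction.

### Previous work and what is new

D'Andrea and Kac [DK] treated $\dim\mathfrak d=1$. For general $\mathfrak d$, the only proof I know is that of Bakalov, D'Andrea and Kac [BDK]. Later papers such as [BDK3] and [D] quote it.

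That proof rests on Cartan's classification of simple linearly compact Lie algebras, Guillemin's theorem on minimal closed ideals, and the Guillemin–Sternberg realization theorem. It then needs the derivations and central extensions of current algebras over the Cartan algebras, growth estimates, a reconstruction functor, and an existence theorem for formal differential equations.

The proof below needs none of this. It has two new steps.

1. Minimizing a single rational number shows that a finite simple $L$ is $\operatorname{Cur}\mathfrak g$ or embeds in $W(\mathfrak d)$ (§§3–5).
2. The leading terms of a subalgebra of $W(\mathfrak d)$ satisfy one functional equation, which is solved by linear algebra. The four series arise from its solutions (§§6–8).

The outside inputs are textbook facts: PBW, Ore fractions, Jacobson density, the Nullstellensatz, exactness of the Koszul complex, and the vanishing of $\operatorname{Ext}^i_R(R/\mathfrak j,R)$ for $i<\operatorname{ht}\mathfrak j$ in a polynomial ring $R$. No result of [BDK] is assumed.

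Several ideas are borrowed. The extended annihilation algebra, the torsion argument in Lemma 1, and the Yang–Baxter computation in Lemma 8 come from [DK, BDK]. Duality with differential Lie coalgebras appears in [BL]. Characteristic varieties were applied to primitive Lie algebras by Guillemin [Gu]. The trace argument in §4 echoes Gabber's theorem [Ga]. Lowering an order by rescaling a basis is the shearing method of Turrittin and Moser for linear differential equations.

## 2. Preliminaries

Let $H_n$ be the PBW filtration, and let $R=\operatorname{gr}H$, the ring of polynomial functions on $\mathfrak d^*$. The leading term of an element of a filtered space is its *symbol*.

The Noetherian domain $H$ has a skew field of fractions $F$. Degrees and symbols extend to $F$, where symbols are homogeneous rational functions. The *rank* of an $H$-module $V$ is $\dim_F(F\otimes_HV)$. Give a submodule of a finite free module the induced filtration. It then has the same rank as its associated graded module, and it is generated by lifts of homogeneous generators of that module.

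The filtered map $h\otimes g\mapsto(h\otimes1)\Delta(g)$ induces on $R\otimes R$ the invertible substitution $(\xi,\eta)\mapsto(\xi,\xi+\eta)$. It is therefore a filtered isomorphism, and for every $H$-module $V$ we obtain
$$H\otimes V\xrightarrow{\ \sim\ }(H\otimes H)\otimes_HV,\qquad h\otimes v\mapsto(h\otimes1)\otimes_Hv.\tag{2}$$

Write $[a*b]=\sum(h_i\otimes1)\otimes_Hc_i$ with the $h_i$ linearly independent. We call the $c_i$ the *coefficients* of $[a*b]$. The submodule generated by all coefficients, for $a\in A$ and $b\in B$, is denoted by $[A,B]$.

The *saturation* of a submodule $B$ is $\widetilde B=\{a: ha\in B\text{ for some }h\ne0\}$.

**Lemma 1.** *In any Lie pseudoalgebra, $[\widetilde B,\widetilde B]=[B,B]$, and torsion elements are central.*

*Proof.* Let $h,g\in H$ be nonzero. By (2), $h\otimes1$ acts injectively on $(H\otimes H)\otimes_HV$ for every $V$. By symmetry, so does $1\otimes g$. Hence, if $[ha*gb]=(h\otimes g)[a*b]$ vanishes modulo a submodule, so does $[a*b]$. Apply this to the submodules $[B,B]$ and $0$. ∎

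## 3. The dual module

In §§3–5, $L$ is finite and simple. Thus $[L,L]=L$, and $L$ is torsion-free by Lemma 1.

Let $M=\operatorname{Hom}_H(L,H)$, with the action $(\partial f)(a)=-f(a)\partial$ for $\partial\in\mathfrak d$. Evaluation on generators embeds $M$ in a finite free module, and $\operatorname{rank}M=\operatorname{rank}L>0$. Since $L$ is finite,
$$M^{\otimes n}=\operatorname{Hom}_{H^{\otimes n}}(L^{\otimes n},H^{\otimes n}).$$
So we can define a $\mathfrak d$-linear map
$$\delta\colon M\to M\otimes M,\qquad(\delta f)(a\otimes b)=(\mathrm{id}\otimes_Hf)[a*b].$$
This value vanishes exactly when $f$ kills the coefficients of $[a*b]$. In particular, $\delta$ is injective.

The map $\mathrm{id}\otimes_Hf$ sends $[[a*b]*c]$ and $[a*[b*c]]$ to the values at $a\otimes b\otimes c$ of $(\delta\otimes\mathrm{id})\delta f$ and $(\mathrm{id}\otimes\delta)\delta f$. Hence the full linear dual $\mathcal L=M^*$ is a Lie algebra, with $[x,y](f)=(x\otimes y)(\delta f)$, and $\mathfrak d$ acts on it by derivations.

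Put $\mathcal E=\mathfrak d\ltimes\mathcal L$. It acts on $M\subset\mathcal L^*$ by the coadjoint action, where
$$x\cdot f=-(x\otimes\mathrm{id})\delta f\qquad(x\in\mathcal L).$$
The map $\delta$ is $\mathcal E$-linear, and each space $\mathcal Ef$ is finite-dimensional. Skew-symmetry of $\delta f$ gives, for $x\in\mathcal L$,
$$x\cdot f=0\iff x\in(\mathcal Lf)^\perp.\tag{3}$$

Let $V=\mathcal LM$. This is a nonzero $\mathcal E$-submodule, and $\delta M\subset V\otimes V$.

**Lemma 2.** *$V\otimes V$ is a simple $U(\mathcal E)\otimes U(\mathcal E)$-module.*

*Proof.* By Jacobson density, it suffices to show that $V$ is simple and $\operatorname{End}_{\mathcal E}V=\mathbf k$.

Let $Q\ne0$ be an $\mathcal E$-submodule of $M$. Since $\delta Q\subset M\otimes Q$, the common kernel of $Q$ in $L$ is a proper ideal, hence zero. So $Q$ has full rank and $M/Q$ is torsion.

Now $\delta$ induces an $H$-linear map $M/Q\to M\otimes(M/Q)$. The target is torsion-free: embed $M$ in a free module and look at the top degree in the first factor. So this map is zero, which says that $V\subset Q$. Thus $V$ is simple.

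Let $t\in\operatorname{End}_{\mathcal E}V$ and $0\ne f\in V$. If $x\cdot f=0$, then $x\cdot tf=0$. By (3), $t(\mathcal Lf)=\mathcal L(tf)\subset\mathcal Lf$. As $\mathcal Lf$ is nonzero and finite-dimensional, $t$ has an eigenvalue. Hence $t$ is a scalar. ∎

## 4. A subalgebra complementary to $\mathfrak d$

**Proposition 3.** *There is a Lie subalgebra $P$ with $\mathcal E=\mathfrak d\oplus P$ as vector spaces, which acts locally finitely on $V$ and contains the annihilator of each nonzero vector of $V$.*

*Proof.* **Step 1: a minimal order.** Let $\rho=\operatorname{rank}V$. A *frame* is an $H$-independent family $v_1,\dots,v_\rho\in V$. A frame and rational weights $w_i$ define a norm
$$\Bigl|\sum\kappa_iv_i\Bigr|=\max_i(\deg\kappa_i+w_i)\qquad(\kappa_i\in F).$$
It satisfies $|hv|=\deg h+|v|$.

Taking a common denominator $g$, we have $V\subset\bigoplus Hg^{-1}v_i$. Hence the spaces $V_t=\{v\in V:|v|\le t\}$ are finite-dimensional and vanish for $t\ll0$. Also, $G=\operatorname{gr}V$ is a finite torsion-free $R$-module of rank $\rho$.

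Consider all choices of a vector space complement $P$ to $\mathfrak d$ in $\mathcal E$, a frame, weights, and a rational number $m\ge0$ such that
$$|av_i|\le w_i+m\qquad\text{for all }a\in P\text{ and all }i.\tag{4}$$
Let $d_{ij}\in\mathbb Z\cup\{-\infty\}$ be the largest degree of the $v_j$-coordinate of a vector in the finite-dimensional space $Pv_i$. Then (4) says that $d_{ij}+w_j\le w_i+m$.

Such weights exist exactly when the mean of the $d_{ij}$ along every cycle of indices is at most $m$. For necessity, sum along the cycle. For sufficiency, let $w_i$ be the largest sum of the numbers $d_{jk}-m$ along a path starting at $i$, allowing the empty path.

Only cycles of length at most $\rho$ matter. So for a given $P$ and frame, the least possible $m$ lies in $\frac1{\rho!}\mathbb Z_{\ge0}$. We may therefore **fix a choice with $m$ minimal among all choices**.

**Step 2: $|av|\le|v|+m$ for all $a\in P$ and $v\in V$.** Put
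$$\|v\|=\max\bigl(|v|+m,\ \max_{a\in P}|av|\bigr).$$
If $\deg h=n$, then $ah-ha\in H_{n-1}\mathcal E$ in $U(\mathcal E)$. Therefore
$$|ahv-hav|\le\max(n+|v|,\ n-1+\|v\|).$$
This gives $\|hv\|\le n+\|v\|$. Equality is clear if $\|v\|=|v|+m$. Otherwise choose $a$ with $|av|=\|v\|>|v|$. Then $hav$ dominates the error term, and equality holds again.

Now write $hv=\sum h_iv_i$ with $h\ne0$. By (4),
$$\deg h+\|v\|\le\max_i(\deg h_i+w_i+m)=\deg h+|v|+m,$$
as claimed.

In Steps 3–5 we assume $m>0$ and obtain a contradiction.

**Step 3: the symbols commute.** Each $a\in P$ induces an operator $\sigma(a)$ of degree $m$ on $G$. Elements of $\mathcal E$, in particular the brackets $[\partial,a]$, raise norms by at most $\max(1,m)<1+m$. So $\sigma(a)$ is $R$-linear.

Filter $\mathcal U=U(\mathcal E)$ by giving $\mathfrak d$ weight $1$ and $P$ weight $m$. We claim that $\operatorname{gr}\mathcal U$ is commutative. Brackets involving an element of $\mathfrak d$ lower the total weight, so we need only show that $[a,b]$ has weight less than $2m$ for $a,b\in P$. This is clear if $2m>1$.

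If $2m\le1$, write $[a,b]=\partial+c$ with $\partial\in\mathfrak d$ and $c\in P$. Then $\partial=ab-ba-c$ raises norms by at most $2m$, so $\partial=0$ when $2m<1$. When $2m=1$, multiplication by $\partial$ on $G$ equals $[\sigma(a),\sigma(b)]$. Taking traces over $\operatorname{Frac}R$ gives $\rho\partial=0$. In both cases $[a,b]=c$ has weight at most $m$, which proves the claim.

**Step 4: each $\sigma(a)$ has a single eigenvalue, and it lies in $\mathfrak d$.** Fix $a\in P$. Let a variable $\tau$ of weight $m$ act on $G$ by $\sigma(a)$. Let $Z\subset\mathfrak d^*\times\mathbf k$ be the support of the graded $R[\tau]$-module $G$. We use $\delta$ to prove that
$$Z+Z\subset Z.\tag{5}$$

Give $Y=V\otimes V$ and $\mathcal B=\mathcal U\otimes\mathcal U$ the tensor product filtrations. All weights lie in $\varepsilon\mathbb Z$ for some $\varepsilon>0$. Fix $0\ne v\in V$ and put $z=\delta v\ne0$. By Lemma 2, $Y=\mathcal Bz$. Since $G$ is finite over $R$, and $\operatorname{gr}Y=G\otimes G$ is finite over $R\otimes R$, there is a constant $c$ such that for all $t$,
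$$\delta V_t\subset Y_{t+c},\qquad Y_t\subset\mathcal B_{t+c}z,\qquad\mathcal B_tz\subset Y_{t+c}.$$

Let $\Phi\in R[\tau]$ be homogeneous of weight $k$ and annihilate $G$. Lift it to $u\in\mathcal U_k$, replacing $\tau$ by $a$. Then $uV_t\subset V_{t+k-\varepsilon}$. For large $n$, the element $y=\Delta(u)^n\in\mathcal B_{nk}$ therefore satisfies
$$yz=\delta(u^nv)\in\mathcal B_{|v|+n(k-\varepsilon)+2c}\,z\subset\mathcal B_{nk-\varepsilon}\,z.$$
Since $\operatorname{gr}\mathcal B$ is commutative, $y\mathcal B_tz\subset\mathcal B_{t+nk-\varepsilon}z$ for all $t$. Hence, for large $j$ and all $t$,
$$y^jY_t\subset Y_{t+j(nk-\varepsilon)+2c}\subset Y_{t+jnk-\varepsilon}.$$
So the class of $\Delta(u)$ in $\operatorname{gr}_k\mathcal B$ acts nilpotently on $G\otimes G$. It acts as the polynomial $(z_1,z_2)\mapsto\Phi(z_1+z_2)$, and $G\otimes G$ has support $Z\times Z$. Thus every such $\Phi$ vanishes on $Z+Z$, which proves (5).

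In characteristic $0$, a nonempty Zariski closed set satisfying (5) is a linear subspace, because the positive integer multiples of a vector are dense in its line. The projection $Z\to\mathfrak d^*$ is finite and surjective, since $G$ is finite and faithful over $R$. So $Z$ is the graph of a linear function $q(a)\in\mathfrak d$. By the Nullstellensatz, $\sigma(a)-q(a)$ is nilpotent.

**Step 5: lowering $m$.** The element $q(a)=\operatorname{tr}\sigma(a)/\rho$ is linear in $a$. It is homogeneous of degree $m$, so it vanishes unless $m=1$. We may thus replace $P$ by $\{a-q(a):a\in P\}$ without losing (4). The operators $\sigma(a)$ are now commuting and nilpotent, so any product of $\rho$ of them is zero.

Let $G^{(j)}$ be the graded submodule killed by all products of $j$ of these operators. Choose homogeneous $R$-independent elements $\bar v_1,\dots,\bar v_\rho\in G$ by successively extending maximal independent families in $G^{(1)}\subset G^{(2)}\subset\cdots$. Then
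$$\sigma(a)\bar v_i\in\sum_{j<i}(\operatorname{Frac}R)\,\bar v_j.$$

Lift the $\bar v_i$ to a new frame $v_i$, with weights $w_i=|v_i|$. Since the $\bar v_i$ are independent, this frame defines the same norm. Its numbers $d_{ij}$ satisfy $d_{ij}+w_j\le w_i+m$, with strict inequality when $j\ge i$. Every cycle contains a step $i\to j$ with $j\ge i$. So all cycle means are less than $m$, contradicting minimality.

**Step 6: conclusion.** We have shown that $m=0$. Thus $P$ preserves the finite-dimensional spaces $V_t$. Each element of $\mathcal E\setminus P$ raises the norm of every nonzero vector by exactly $1$. So $P$ is the stabilizer of the filtration, hence a subalgebra, and it contains the annihilator of each nonzero vector. ∎

## 5. Reduction to subalgebras of $W(\mathfrak d)$

**Proposition 4.** *A finite simple $L$ either embeds in $W(\mathfrak d)$, or is isomorphic to $\operatorname{Cur}\mathfrak g$ with $\mathfrak g$ finite-dimensional and simple.*

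*Proof.* Let $p\colon\mathcal L\to\mathfrak d$ be the projection along $P$. By Proposition 3 and (3), it vanishes on $(\mathcal Lf)^\perp$ for any nonzero $f\in V$. Since $\mathcal Lf$ is finite-dimensional, $p(x)=\sum x(f_i)\partial_i$ for some $f_i\in M$.

For $x,y\in\mathcal L$, the condition $[x-px,\,y-py]\in P$ reads
$$p[x,y]=p[px,y]-p[py,x]-[px,py].$$
Equivalently,
$$-\sum_j\delta f_j\otimes\partial_j=\sum_{i,j}\bigl(f_i\otimes f_j\otimes[\partial_i,\partial_j]+f_i\otimes\partial_if_j\otimes\partial_j-\partial_jf_i\otimes f_j\otimes\partial_i\bigr).$$
Evaluate at $a\otimes b$ and compare with (1). This shows that $a\mapsto-\sum f_i(a)\otimes\partial_i$ is a homomorphism $L\to W(\mathfrak d)$. If $p\ne0$, it is nonzero, hence injective.

Suppose that $p=0$. Then $\mathcal L=P$ acts locally finitely on $V$. Let $Q\subset V$ be a minimal nonzero finite-dimensional $\mathcal L$-submodule. The Lie algebra $\mathfrak g=\mathcal L/Q^\perp=Q^*$ has no nonzero proper ideals, and it is nonabelian because $\delta$ is injective.

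Evaluation gives a nonzero homomorphism $L\to H\otimes Q^*=\operatorname{Cur}\mathfrak g$. Identify $L$ with its image. It lies in no $H\otimes E$ with $E$ a proper subspace of $\mathfrak g$, since no nonzero element of $Q$ vanishes on $L$.

Take $a=\sum h_i\otimes x_i\in L$ with the $h_i$ linearly independent, and $b\in L$ of degree $n$. For $g\in H_n$ we have $\Delta(g)\in1\otimes g+H\otimes H_{n-1}$. So the coefficient of $h_i$ in $[a*b]$ is $(\mathrm{id}\otimes\operatorname{ad}x_i)b$, up to terms of degree less than $n$.

As $a$ varies, the $x_i$ span $\mathfrak g$. Hence $\operatorname{gr}L\subset R\otimes\mathfrak g$ is $\operatorname{ad}\mathfrak g$-stable, so it equals $\mathfrak i\otimes\mathfrak g$ for a nonzero ideal $\mathfrak i$. Thus $L$ has full rank, and Lemma 1 gives
$$L=[L,L]=[\operatorname{Cur}\mathfrak g,\operatorname{Cur}\mathfrak g]=\operatorname{Cur}\mathfrak g.\qquad∎$$

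## 6. Symbols of subalgebras of $W(\mathfrak d)$

In §§6–7, $L$ is any nonzero subalgebra of $W(\mathfrak d)$. View $\Gamma=\operatorname{gr}L\subset R\otimes\mathfrak d$ as a module of polynomial maps $\mathfrak d^*\to\mathfrak d$. In particular, $r\in\Lambda^2\mathfrak d$ is the linear map $r(\xi)=(\xi\otimes\mathrm{id})r$. Put $\Gamma(\xi)=\{u(\xi):u\in\Gamma\}$, and let $C\subset\mathfrak d$ be the span of all the $\Gamma(\xi)$.

Taking symbols in (1) and using (2), we see that $\Gamma$ is a subalgebra of $W(\mathfrak d_0)$, where $\mathfrak d_0$ is $\mathfrak d$ with the zero bracket. There,
$$[u*v](\xi,\eta)=\xi(v(\eta))\,u(\xi)-\eta(u(\xi))\,v(\eta).\tag{6}$$
This gives the functional equation
$$\xi(y)\,x-\eta(x)\,y\in\Gamma(\xi+\eta)\qquad\text{for }x\in\Gamma(\xi),\ y\in\Gamma(\eta).\tag{7}$$

**Lemma 5.** *One of the following holds.*

- (a) $\Gamma=R\otimes C$.
- (b) $\dim C\ge3$ *and* $\Gamma=\{u\in R\otimes C:\xi(u(\xi))=0\text{ for all }\xi\}=R\cdot\Lambda^2C$.
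- (c) $Cr\subset\Gamma\subset\widetilde\Gamma=Rr$ *for a nondegenerate* $r\in\Lambda^2C$.

*Proof.* We first find the saturation $\widetilde\Gamma$. Let $\rho=\operatorname{rank}\Gamma$. On a dense open set, $\xi\mapsto\Gamma(\xi)$ is a morphism to the Grassmannian of $\rho$-planes in $C$. Also $\Gamma(t\xi)=\Gamma(\xi)$ for $t\ne0$.

If $\rho=\dim C$, then $\widetilde\Gamma=R\otimes C$.

Suppose $2\le\rho<\dim C$, and take $\xi,\eta$ generic. Then $\Gamma(\xi)\ne\Gamma(\eta)$, and $\xi$ is nonzero on $\Gamma(\eta)$. By (7), $\Gamma(\xi)\cap\ker\eta\subset\Gamma(t\xi+\eta)$ for all $t\ne0$. By continuity this also holds for $t=0$. Counting dimensions and using symmetry, we get
$$\Gamma(\xi)\cap\ker\eta=\Gamma(\xi)\cap\Gamma(\eta)=\Gamma(\eta)\cap\ker\xi,$$
a space of dimension $\rho-1$. For generic $\xi,\eta,\zeta$, the forms $\eta$ and $\zeta$ are independent on $\Gamma(\xi)$. So
$$\Gamma(\xi)=(\Gamma(\xi)\cap\ker\eta)+(\Gamma(\xi)\cap\ker\zeta)\subset(\Gamma(\eta)+\Gamma(\zeta))\cap\ker\xi.$$
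Fixing $\eta,\zeta$ and varying $\xi$ shows that $C=\Gamma(\eta)+\Gamma(\zeta)$, of dimension $\rho+1$. Hence $\Gamma(\xi)=C\cap\ker\xi$ generically, and $\widetilde\Gamma$ is the module in (b). It is generated by $\Lambda^2C$ because the Koszul complex is exact.

Suppose $1=\rho<\dim C$. Then $\widetilde\Gamma=Ru$, where $u$ is homogeneous of degree $n\ge1$ with coprime coordinates. By Lemma 1, $\widetilde\Gamma$ is a subalgebra. So for some polynomial $\alpha$,
$$\xi(u(\eta))\,u(\xi)-\eta(u(\xi))\,u(\eta)=\alpha(\xi,\eta)\,u(\xi+\eta).$$
On the left, exactly the degrees $n$ and $n+1$ in $\eta$ occur. On the right, the highest and lowest degrees in $\eta$ differ by at least $n$. So $n=1$ and $\alpha$ is homogeneous in $\eta$. Comparing components gives $\xi(u(\eta))=\alpha=-\eta(u(\xi))$. Thus $u$ is a skew tensor $r$ with image $C$.

We now pass from $\widetilde\Gamma$ to $\Gamma$. Let $u,v\in\widetilde\Gamma$ and $\lambda\in\mathfrak d^*$. The map $\zeta\mapsto[u*v](\lambda,\zeta-\lambda)$ is a linear combination of coefficients of $[u*v]$. By Lemma 1 it lies in $\Gamma$, and so do its homogeneous components.

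For $u=v=1\otimes c$, its constant component is $2\lambda(c)\otimes c$. This gives (a).

For $u,v\in\Lambda^2C$, formula (6) shows that this map is
$$a\wedge b-a\cdot v,\qquad\text{where }a=u(\lambda),\ b=v(\lambda).$$
Taking $u=v=r$ gives (c). In case (b), given $a,b\in C$, choose $c\in C$ and $\lambda$ with $\lambda(a)=\lambda(b)=0$ and $\lambda(c)=1$. Taking $u=c\wedge a$ and $v=c\wedge b$ gives $a\wedge b\in\Gamma$. ∎

## 7. From symbols to subalgebras

For a subalgebra $\mathfrak c$ and an arbitrary $\chi\in\mathfrak c^*$, define $D_\chi$ as in §1. For $a,b\in\mathfrak c$, put
$$e_{ab}=(a+\chi(a))\otimes b-(b+\chi(b))\otimes a-1\otimes[a,b].$$
Then
$$D_\chi e_{ab}=-\chi([a,b]).\tag{8}$$
The map $\mathrm{id}\otimes_HD_\chi$ sends $\alpha\otimes c$ to $\alpha(\Delta(c)+\chi(c))$. Applying it to (1), with $a,b\in H\otimes\mathfrak c$ and $\{\partial_i\}$ a basis of $\mathfrak c$, gives
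$$(\mathrm{id}\otimes_HD_\chi)[a*b]=\sum_j(D_\chi a)\partial_j\otimes b^j-\sum_ia^i\otimes(D_\chi b)\partial_i+\sum_{i,j}\chi([\partial_i,\partial_j])\,a^i\otimes b^j.\tag{9}$$
By (1) and (9), the standard modules of types W and S are subalgebras.

**Lemma 6.** *In cases (a) and (b), $L$ is standard of type W and S respectively, with $\mathfrak c=C$.*

*Proof.* In case (a), $L$ is generated by $1\otimes C$, and (1) forces $[C,C]\subset C$.

In case (b), $L$ has no nonzero element of degree $0$. So each $a\wedge b\in\Lambda^2C$ has a unique lift
$$\ell_{ab}=a\wedge b-1\otimes[a,b]+1\otimes\varphi(a,b)\in L,$$
where $\varphi\colon\Lambda^2C\to\mathfrak d$ is linear. These lifts generate $L$. For independent $a,b,c\in C$, consider
$$z=\sum_{\rm cyc}a\,\ell_{bc}=\sum_{\rm cyc}\bigl([b,c]\wedge a+a\otimes\varphi(b,c)\bigr).$$
It lies in $L\cap(\mathfrak d\otimes\mathfrak d)$, hence in $\Lambda^2C$.

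Reducing the first tensor factor modulo $C$ gives $[b,c]\in C$. So $C$ is a subalgebra.

Multiplying the two factors in $R$ gives $\sum_{\rm cyc}a\,\varphi(b,c)=0$. Reducing modulo the ideal $(b,c)$ shows that $\varphi(b,c)\in\mathbf kb+\mathbf kc$. In a basis $\{c_i\}$ of $C$, write $\varphi(c_i,c_j)=t_{ij}c_j-t_{ji}c_i$. The cyclic relation gives $t_{ij}=t_{ik}$ for distinct $i,j,k$. Thus $\varphi(a,b)=\chi(a)b-\chi(b)a$ for some $\chi\in C^*$, and $\ell_{ab}=e_{ab}$.

Since $z$ has degree at most $1$, it is a $\mathbf k$-linear combination of these lifts. By (8), $D_\chi z=-\sum_{\rm cyc}\chi([b,c])\,a$ is then a scalar. So $\chi$ is a character, and $L\subset\ker D_\chi$. Finally $\operatorname{gr}\ker D_\chi\subset\Gamma$, so $L=\ker D_\chi$. ∎

**Lemma 7.** *In case (c), $\widetilde L=He$ with $e=-r+1\otimes s$ for some $s\in\mathfrak d$.*

*Proof.* Since $\operatorname{gr}\widetilde L\subset Rr$, it suffices to find an element of $\widetilde L$ with symbol $r$.

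Take $0\ne w\in L$. Dividing on the left by a suitable element of $H$ gives $u=\sum u^i\otimes\partial_i\in F\otimes\mathfrak d$ with symbol $r$. As $L$ has rank one, $\widetilde L=Fu\cap W(\mathfrak d)$. Choose the basis so that $\partial_1,\dots,\partial_{2n}$ span $C$. Then the symbols of $u^1,\dots,u^{2n}$ form a basis of $C$, and the other $u^i$ have degree at most $0$.

Consider the right $H$-module $J=\sum u^iH\subset F$, filtered by degree. For $0\ne c\in C$, some element $\kappa u\in L$ has symbol $cr$. Then $\kappa$ has symbol $c$, and $\kappa J\subset H$. So $c\cdot\operatorname{gr}J\subset R$ for all $c\in C$. As $C$ contains two coprime elements, $\mathfrak j=\operatorname{gr}J$ is an ideal of $R$. It contains the prime ideal $RC$, of height $2n$.

*Case 1: $\dim C>2$ or $\mathfrak j\ne RC$.* Then $\mathfrak j=R$ or $\operatorname{ht}\mathfrak j\ge3$, so
$$\operatorname{Ext}^1_R(\mathfrak j,R)=\operatorname{Ext}^2_R(R/\mathfrak j,R)=0.$$
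We claim that the inclusion $\mathfrak j\to R$ lifts to a right $H$-linear map $\phi\colon J\to H$ preserving symbols.

Lift a graded free resolution of $\mathfrak j$ to a filtered resolution $E_\bullet$ of $J$ by finite free modules. The dual complex $E_0^*\xrightarrow{d}E_1^*\to E_2^*$ has an associated graded complex that is exact in the middle. Lift the inclusion to an element $\phi\in E_0^*$ of degree $0$. If $d\phi\ne0$, its symbol is a cycle of negative degree, hence a boundary. So a correction to $\phi$ of negative degree lowers $\deg d\phi$. Degrees in $E_1^*$ are bounded below, so we eventually reach $d\phi=0$. This proves the claim.

Since $J\otimes_HF=F$, the map $\phi$ is left multiplication by some $\kappa\in F$. Then $\kappa u$ lies in $\widetilde L$ and has symbol $r$.

*Case 2: $\dim C=2$ and $\mathfrak j=RC$.* Now $J$ has no nonzero element of degree at most $0$, and its elements of degree $1$ lie in $\mathbf ku^1+\mathbf ku^2$. In particular $u^i=0$ for $i>2$, so $L\subset H\otimes C$. Since $r$ is skew, $u^1\partial_1+u^2\partial_2\in J$ has degree at most $1$. Hence $\sum_{i\le2}u^i(\partial_i+\chi(\partial_i))=0$ for some $\chi\in C^*$.

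The tensor $\beta=w^1\otimes w^2-w^2\otimes w^1$ is nonzero. By (1), $[w*w]\equiv\beta\otimes[\partial_1,\partial_2]$ modulo $H\otimes H\otimes C$. So $C$ is a subalgebra. Since $D_\chi L=0$, formula (9) gives $\chi([\partial_1,\partial_2])\beta=0$.

By (8), $e_{\partial_1\partial_2}\in\ker D_\chi$. This kernel has rank one and contains $L$, so it lies in $\widetilde L$. The symbol of $e_{\partial_1\partial_2}$ is a nonzero multiple of $r$, as required. ∎

## 8. The Hamiltonian and contact cases

**Lemma 8.** *Let $0\ne C\subset\mathfrak d$ be a subspace, let $r\in\Lambda^2C$ be nondegenerate, let $s\in\mathfrak d$, and put $e=-r+1\otimes s$. Then $He$ is a subalgebra if and only if $(r,s)$ comes from data of type H or K on $\mathfrak c=C+\mathbf ks$. In that case*
$$[e*e]=(r+s\otimes1-1\otimes s)\otimes_He,\tag{10}$$
*and $[He,He]$ is as stated in the Theorem.*

*Proof.* Let subscripts indicate positions in $H^{\otimes3}$. Formula (1) reads $[e*e]=[e_{13},e_{23}]-e_{23}e_{12}+e_{13}e_{21}$. Expanding, the left side of (10) minus the right side is
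$$T+\dot r_{13}-\dot r_{23},$$
where $\dot r=[\Delta(s),r]\in\Lambda^2\mathfrak d$ and
$$T=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]+r_{12}s_3-r_{13}s_2+r_{23}s_1\in\mathfrak d^{\otimes3}.$$

The module $He$ is a subalgebra exactly when this difference equals $(\gamma\otimes1)(s_3-r_{13}-r_{23})$ for some $\gamma\in H\otimes H$. The degrees in each of the first two factors force $\gamma\in\mathbf k$. The components in $\mathfrak d\otimes1\otimes\mathfrak d$ and $1\otimes\mathfrak d\otimes\mathfrak d$ then give $\dot r=-\gamma r=\gamma r$. So the condition is $\dot r=0$ and $T=0$, and it implies (10).

Let $\omega$ be the inverse of $r$, so that $\omega(r(\xi),c)=\xi(c)$ for $c\in C$. For $a=r(\xi)$, $b=r(\eta)$, $c=r(\zeta)$, we have
$$(\xi\otimes\eta\otimes\zeta)(T)=\sum_{\rm cyc}\zeta\bigl([a,b]-\omega(a,b)s\bigr).$$
Taking $\zeta\in C^\perp$ first, we find that $T=0$ is equivalent to (i) and (ii) below, for all $a,b,c\in C$. The equation $\dot r=0$ is equivalent to (iii).

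- (i) $[a,b]-\omega(a,b)s\in C$.
- (ii) $\sum_{\rm cyc}\omega\bigl(c,[a,b]-\omega(a,b)s\bigr)=0$.
- (iii) $\operatorname{ad}s$ preserves $C$ and $\omega$.

Suppose $s\in C$, and put $\chi=\iota_s\omega$. Then (i) says that $C$ is a subalgebra, and (ii) says that $d\omega+\chi\wedge\omega=0$. These imply $\iota_sd\omega=0$. By Cartan's formula, (iii) then says that $d\chi=0$. This is type H.

Suppose $s\notin C$. Define $\theta$ by $\theta|_C=0$ and $\theta(s)=-1$, and extend $\omega$ by $\iota_s\omega=0$. Condition (i) and the inclusion $[s,C]\subset C$ say that $\mathfrak c$ is a subalgebra and $d\theta=\omega$. The remaining conditions say that $d\omega=0$, which is then automatic. This is type K.

It remains to compute the derived subalgebra. Write $r=\sum r^{ij}\partial_i\otimes\partial_j$ in a basis of $C$. Put $2n=\dim C$ and $x=\frac12\sum r^{ij}[\partial_i,\partial_j]$. Then (10) becomes
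$$[e*e]=\sum r^{ij}(\partial_i\otimes1)\otimes_H\partial_je+((2s-x)\otimes1)\otimes_He-(1\otimes1)\otimes_Hse.$$
Thus $[He,He]=\mathfrak ae$, where $\mathfrak a$ is the left ideal generated by $s$ and by the elements $r(\xi)+\xi(2s-x)$ for $\xi\in\mathfrak d^*$.

In type K, take $\xi$ extending $\theta$. Since $\sum r^{ij}\omega(\partial_i,\partial_j)=-2n$, we have $\theta(x)=n$. The corresponding generator is $-(n+2)$, so $\mathfrak a=H$.

In type H, the generators are $s$ and the elements $c-\psi(c)$ for $c\in\mathfrak c$, where $\psi=2\chi-\iota_x\omega$. Contracting $d\omega+\chi\wedge\omega=0$ with $r$ gives
$$-2\iota_x\omega+2\operatorname{tr}\operatorname{ad}_{\mathfrak c}+(2-2n)\chi=0.$$
So $\psi=(n+1)\chi-\operatorname{tr}\operatorname{ad}_{\mathfrak c}$, which is a character. Also $\psi(s)=\chi(x)=0$, so the generator $s$ is redundant. By PBW, $H/\mathfrak a=H\otimes_{U(\mathfrak c)}\mathbf k_\psi\ne0$. ∎

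## 9. Proof of the Theorem

**The list is complete.** Let $L$ be finite and simple. By Proposition 4, we may assume $L\subset W(\mathfrak d)$. In cases (a) and (b) of Lemma 5, $L=[L,L]$ is standard by Lemma 6. In case (c), Lemma 1 shows that $\widetilde L$ is a subalgebra and $L=[\widetilde L,\widetilde L]$. By Lemmas 7 and 8, $\widetilde L$ is standard of type H or K.

**The listed pseudoalgebras are simple.** A nonzero ideal of $\operatorname{Cur}\mathfrak g$ has full rank, by the symbol argument in Proposition 4. By Lemma 1, it is all of $\operatorname{Cur}\mathfrak g$.

Next, let $I\ne0$ be an ideal of a subalgebra $B\subset W(\mathfrak d)$. Choose $\eta$ and $0\ne y\in(\operatorname{gr}I)(\eta)$, and then a generic $\xi$. By (6), the map $x\mapsto\xi(y)x-\eta(x)y$ sends $(\operatorname{gr}B)(\xi)$ into $(\operatorname{gr}I)(\xi+\eta)$. It is injective because $\xi(y)\notin\{0,\eta(y)\}$. So $I$ and $B$ have the same rank, and Lemma 1 gives
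$$[B,B]=[I,I]\subset I.\tag{11}$$

Let $A$ be standard, and put $A'=[A,A]$. It is nonzero by (6). Applying (11) to $B=A$ and $I=A'$ gives $[A',A']=A'$. Applying it to $B=A'$ then shows that $A'$ is simple.

**The derived subalgebras.** Types H and K were treated in Lemma 8. In types W and S, the modules $\operatorname{gr}A'\subset\operatorname{gr}A$ have the same rank, hence the same saturation. That saturation is $R\otimes\mathfrak c$ or $R\cdot\Lambda^2\mathfrak c$, so $A'$ falls under case (a) or (b) of Lemma 5. In those cases $\operatorname{gr}A'$ is saturated. Hence $\operatorname{gr}A'=\operatorname{gr}A$, and $A'=A$. ∎
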